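\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\adm}{\mathcal{A}\mathrm{dm}}
\newcommand{\br}{\mathcal{B}\mathrm{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
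\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\BMod}{BMod}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[The symmetry enriched center functor without finiteness]{The symmetry enriched center functor is fully faithful without finiteness or semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that, in characteristic zero, the Drinfeld center is a fully faithful symmetric monoidal functor on multi-fusion categories fully faithful over a symmetric fusion category. We prove that it is fully faithful on all indecomposable multi-tensor categories with enough projectives, in any characteristic and over any symmetric monoidal category, with all nonzero dualizable bimodules as morphisms. The categories may be non-semisimple and may have infinitely many simple objects, so continuous symmetries are included. The functor carries stacking to the relative tensor product. We also show that the hypothesis on projectives is optimal: without it, the composition law of the center functor fails.
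\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary-bulk relation says that a 2+1D topological order is the Drinfeld center of any of its gapped boundaries \cite{KWZ}. Kong and Zheng \cite{KZ} extended this principle to defects. Over an algebraically closed field of characteristic zero, they proved that
\begin{equation} \label{eq:center}
(\CC \xrightarrow{\CM} \CD) \quad\mapsto\quad \big(\FZ(\CC) \xrightarrow{\FZ^{(1)}(\CM):=\Fun_{\CC|\CD}(\CM,\CM)} \FZ(\CD)\big)
\end{equation}
is a fully faithful functor. Its domain consists of indecomposable multi-fusion categories and nonzero semisimple bimodules. The morphisms of its codomain are the multi-fusion bimodules $\CW$ that are \emph{closed}, which means that $\overline{\FZ(\CC)}\boxtimes\FZ(\CD)\to\FZ(\CW)$ is an equivalence.

In a symmetry enriched topological (SET) order, the charges form a symmetric category $\CE$ \cite{LKW}. For a symmetric fusion category $\CE$ in characteristic zero, Sun \cite[Theorem 4.2.6]{Su} proved that \eqref{eq:center} is fully faithful on multi-fusion categories $\CC$ with a fully faithful braided functor $\CE\to\FZ(\CC)$. He also showed that it carries the stacking $\boxtimes_\CE$ of boundaries to a relative tensor product $\boxdot_\CE$ of bulks.

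Parts of this picture have been extended to finite non-semisimple categories, without symmetry. Ostrik and Utiralova \cite{OU} showed that the center determines the Morita class. Shimizu and Yadav \cite{SY}, building on \cite{DN,CSZ}, proved that the center is fully faithful on invertible bimodules. D\'ecoppet and Stroi\'nski \cite{DS} showed that a finite monoidal category with rigid projectives and trivial center is the category of bimodules over an algebra. These proofs rely on Frobenius--Perron dimensions or on the radical theory of finite categories. They do not reach a continuous symmetry group $G$, for which $\CE=\Rep G$ has infinitely many simple objects.

In that setting both kinds of morphisms have to be enlarged. Composing the fiber functor of $\Rep G$ with itself already gives the category of all $\CO(G)$-modules. We therefore pass to ind-completions and allow every bimodule whose underlying category is dualizable, for instance the category of modules over any algebra. The category $\FZ^{(1)}(\CM)$ is then usually not rigid, so we need a substitute for the word ``multi-fusion'' in the codomain.

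We call an indecomposable multi-tensor category \emph{admissible} if it has enough projectives. We say that a monoidal category is \emph{of tensor type} if it is Morita equivalent to an admissible one.

\begin{mainthm}
Let $k$ be an algebraically closed field of any characteristic, and let $\CE$ be any presentable symmetric monoidal $k$-linear category.
\begin{enumerate}
\item The assignment \eqref{eq:center} is a fully faithful functor from admissible categories over $\CE$ and nonzero dualizable bimodules over $\CE$ to their centers and closed monoidal bimodules of tensor type containing $\CE$. No condition is imposed on the braided functors $\CE\to\FZ(\CC)$.
\item If $\CE$ is admissible, this functor carries $\boxtimes_\CE$ to $\boxdot_\CE$. It is symmetric monoidal on every full subcategory that contains $\CE$ and is closed under $\boxtimes_\CE$.
\item For a tensor category $\CC$ without enough projectives, the composition law of \eqref{eq:center} fails for the two regular modules $\bk\xrightarrow{\CC}\CC\xrightarrow{\CC}\bk$.
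\end{enumerate}
\end{mainthm}

Parts (1) and (2) are Theorem \ref{thm:fully-faithful}, and part (3) is Proposition \ref{prop:sharp}. The theorem contains those of Kong--Zheng and Sun (Remark \ref{rem:fusion}). Part (2) applies to all admissible categories fully faithful over Sun's $\CE$, and also to equivariantizations by continuous groups (Proposition \ref{prop:families}).

We follow the strategy of \cite{KZ}, which reduces the problem to monoidal categories with trivial center. Their counting arguments are replaced by three steps. First, the category with trivial center satisfies the Azumaya condition of Brochier, Jordan, Safronov and Snyder \cite{BJSS}. Second, after a Morita equivalence, a descent argument shows that it is locally finite. Third, a locally finite Azumaya category is a category of endofunctors. The last step is an infinite counterpart of the result of \cite{DS} quoted above. Recovering a module category from a simple object is also the idea behind an injectivity argument in \cite{SY}.

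One question remains open here. Theorem \ref{thm:image} shows that ``closed of tensor type'' is equivalent to ``Azumaya and Morita equivalent to a locally finite category'', a condition that involves no rigidity. We do not know whether the Azumaya condition alone suffices (Remark \ref{rem:open}). Closedness alone does not.

The paper is organized as follows. Section \ref{sec:pre} develops the Morita theory that we need. Section \ref{sec:SEC} sets up symmetry enriched categories and proves the stacking formula. Section \ref{sec:center} constructs the center functor, proves that it is fully faithful and examines the hypotheses. Section \ref{sec:TO} comments on the physical meaning.

\section{Presentable monoidal categories} \label{sec:pre}

In this section we fix notation and prove the results that do not involve the symmetry.

\subsection{Categories and modules}

The field $k$ is algebraically closed, and $\bk$ is the category of all $k$-vector spaces. Unless stated otherwise, categories are locally presentable and $k$-linear, and functors are $k$-linear and preserve colimits. Tensor products and actions preserve colimits in each variable. A collection of objects \emph{generates} an object $x$ if $x$ lies in its closure under colimits.

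We use the standard calculus of relative tensor products in this setting (see \cite{BBJ,BJS} and \cite[Sections 4.4, 4.8]{Lu}). The product $\CM\boxtimes_\CA\CN$ always exists. It is associative, it satisfies the hom-tensor adjunction, and it is generated by the objects $m\boxtimes n$. For an algebra $R$ in $\CA$ and a left $\CA$-module $\CN$, we have
\begin{equation} \label{eq:EW}
\Fun_\CA(\RMod_R(\CA),\CN)\simeq\LMod_R(\CN)\simeq\LMod_R(\CA)\boxtimes_\CA\CN
\end{equation}
by \cite[Theorems 4.8.4.1, 4.8.4.6]{Lu}. We write $\CA^e=\CA\boxtimes\CA^\rev$ and $\End_\CA(\CM)=\Fun_\CA(\CM,\CM)$. The tensor product of the latter is composition.

A left $\CA$-module $\CM$ is \emph{dualizable over $\CA$} if the canonical functor
$$\Fun_\CA(\CM,\CN)\boxtimes_\CB\CV\to\Fun_\CA(\CM,\CN\boxtimes_\CB\CV)$$
is an equivalence for all $\CB$, ${}_\CA\CN_\CB$ and ${}_\CB\CV$. Equivalently, $\Fun_\CA(\CM,-)\simeq\CM^\vee\boxtimes_\CA-$, where $\CM^\vee=\Fun_\CA(\CM,\CA)$. By \eqref{eq:EW}, $\RMod_R(\CA)$ has this property. If $\CM_i$ is dualizable over $\CA_i$, two applications of the definition give
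\begin{equation} \label{eq:Kunneth}
\End_{\CA_1}(\CM_1)\boxtimes\End_{\CA_2}(\CM_2)\simeq\End_{\CA_1\boxtimes\CA_2}(\CM_1\boxtimes\CM_2).
\end{equation}
Without qualification, \emph{dualizable} means dualizable over $\bk$. Every category generated by compact projective objects is dualizable. We use two results of Stefanich.

\begin{thm}[{\cite[Section 1]{St}}] \label{thm:St}
Every dualizable category is Grothendieck abelian. Every category that is invertible under $\boxtimes$ is equivalent to $\bk$.
\end{thm}

\subsection{Admissible categories}

A category is \emph{locally finite} if it is equivalent to $\Comod(\Gamma)$ for some $k$-coalgebra $\Gamma$. These are the ind-completions of the locally finite abelian categories of \cite{EGNO}. A \emph{multi-tensor category} is a locally finite monoidal category whose objects of finite length form a rigid monoidal subcategory. It is a \emph{tensor category} if $\one$ is simple.

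\begin{defn}
A multi-tensor category is \emph{admissible} if it is indecomposable and every object of finite length is a quotient of a projective object of finite length.
\end{defn}

Admissibility is preserved by $\boxtimes$ and by $\rev$. Indecomposable finite multi-tensor categories and semisimple tensor categories are admissible. So is the category of comodules over any co-Frobenius Hopf algebra.

\begin{lem} \label{lem:ideal}
Let $\CA$ be admissible, let $v\in\CA$ be nonzero, and let $p\in\CA$ be projective of finite length. Then $p$ is a retract of $a\otimes v\otimes b$ for some $a,b$ of finite length.
\end{lem}

\begin{proof}
Decompose $\one=\bigoplus_l\one_l$ into simple objects and put $\CA_{ij}=\one_i\otimes\CA\otimes\one_j$. Choose a simple subobject $s\subset v$, say in $\CA_{ij}$. By indecomposability, we can choose a nonzero $y_l\in\CA_{li}$ of finite length for each $l$. Put $y=\bigoplus_l y_l$ and $x=y\otimes s$. Then $\one_l\otimes x\neq0$ for all $l$, so the coevaluation $\one\to x\otimes x^L$ is a monomorphism. Hence $p$ embeds in $p\otimes y\otimes v\otimes x^L$. The object $p$ is injective among objects of finite length \cite[Proposition 6.1.3]{EGNO}, and hence in $\CA$ by Baer's criterion. So the embedding splits.
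\end{proof}

\begin{lem} \label{lem:dualizable}
Let $\CA$ be admissible. There is an algebra $L_\CA\in\CA^e$ with $\CA\simeq\RMod_{L_\CA}(\CA^e)$ as left $\CA^e$-modules. A left $\CA$-module is dualizable over $\CA$ if and only if it is dualizable.
\end{lem}

\begin{proof}
For projectives $p,q$ of finite length, the objects $p\boxtimes q$ are compact projective generators of $\CA^e$. The functor $m=\otimes:\CA^e\to\CA$ sends them to compact projective generators of $\CA$. So its right adjoint $m^R$ preserves colimits and is conservative. It is a module functor by rigidity. The Barr--Beck theorem gives the first claim, with $L_\CA=m^R(\one)$.

Thus $\CA$ is dualizable over both $\CA^e$ and $\bk$. The second claim follows from the equivalences
\begin{align*}
\Fun_\CA(\CM,-)&\simeq\Fun_{\CA^e}(\CA,\Fun(\CM,-)),\\
\Fun(\CM,-)&\simeq\Fun_\CA(\CM,\Fun(\CA,-)). \qedhere
\end{align*}
\end{proof}

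\begin{lem} \label{lem:descent}
Let $R$ be a nonzero algebra in an admissible category $\CA$, and let $\CX$ be a dualizable left $\CA$-module. If $\LMod_R(\CX)$ is locally finite, then so is $\CX$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:St}, $\CX$ is Grothendieck abelian. Objects of finite length in $\CA$ act on $\CX$ by exact functors, because they have duals. Taking filtered colimits, every object of $\CA$ acts by an exact functor.

Choose an epimorphism $p\to\one$ with $p$ projective of finite length, and write $p$ as a retract of $a\otimes R\otimes b$ by Lemma \ref{lem:ideal}. Consider the exact functor
$$G:\CX\to\LMod_R(\CX),\qquad x\mapsto R\odot b\odot x.$$
If $G(x)=0$, then $p\odot x=0$, and so $x=0$. Thus $G$ is faithful. Its right adjoint forgets the action of $R$ and applies a dual of $b$, so it preserves colimits.

The forgetful functor from a category of comodules to $\bk$ is also exact and faithful, with a right adjoint that preserves colimits. Composing, we obtain a functor $\CX\to\bk$ with these three properties. By the Barr--Beck theorem it is comonadic. Its comonad preserves colimits, so it is $\Gamma\otimes-$ for a coalgebra $\Gamma$.
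\end{proof}

\subsection{Morita equivalence}

Let $\CM$ be an invertible $\CA$-$\CB$-bimodule. Recall that $\CM$ is then dualizable on both sides, and that $\CB^\rev\simeq\End_\CA(\CM)$ and $\CA\simeq\End_{\CB^\rev}(\CM)$. Moreover, $\CM\boxtimes_\CB-$ is an equivalence of 2-categories of modules. We call a left $\CA$-module $\CM$ a \emph{progenerator} if it is an invertible $\CA$-$\End_\CA(\CM)^\rev$-bimodule.

\begin{lem} \label{lem:Morita}
Let $\CA$ be any monoidal category and let $\CM$ be dualizable over $\CA$. If the objects $\xi(x)$, for $\xi\in\CM^\vee$ and $x\in\CM$, generate $\one_\CA$, then $\CM$ is a progenerator.
\end{lem}

\begin{proof}
Put $\CW=\End_\CA(\CM)$. Dualizability gives $\CM^\vee\boxtimes_\CA\CM\simeq\CW$. It remains to show that the $\CA$-bimodule functor
$$\ev:\CP:=\CM\boxtimes_{\CW^\rev}\CM^\vee\to\CA,\qquad x\boxtimes\xi\mapsto\xi(x),$$
is an equivalence. For $t=x\boxtimes\xi$ and $s=x'\boxtimes\xi'$, put $w=\xi(-)\odot x'\in\CW$. The balancing and the module structure of $\xi'$ give
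\begin{equation} \label{eq:context}
\ev(t)\odot s=w(x)\boxtimes\xi'\simeq x\boxtimes(\xi'\circ w)\simeq t\odot\ev(s).
\end{equation}
This isomorphism is natural and balanced in both variables, so it extends to all $t,s\in\CP$. The functor $\ev$ carries it to the identity of $\ev(t)\otimes\ev(s)$.

Let $h$ be a morphism of $\CP$ with $\ev(h)=0$. By \eqref{eq:context}, $h\odot\ev(s)=0$ for all $s$. The objects $a\in\CA$ with $h\odot a=0$ are closed under colimits, so they include $\one$. Hence $\ev$ is faithful.

Let $g:\ev(t)\to\ev(t')$ be a morphism. Consider the objects $a\in\CA$ for which $g\otimes a$ lifts to a morphism $t\odot a\to t'\odot a$. By \eqref{eq:context}, they include every $\ev(s)$. By faithfulness the lifts are natural in $a$, so these objects are closed under colimits. Thus they include $\one$, and $\ev$ is full.

The essential image of $\ev$ is now closed under colimits, so it contains $\one$. It is also stable under the action of $\CA$, so it is all of $\CA$.
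\end{proof}

\begin{prop} \label{prop:progenerator}
Every nonzero dualizable module $\CM$ over an admissible category $\CA$ is a progenerator.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dualizable}, $\CM^\vee\boxtimes_\CA\CM\simeq\End_\CA(\CM)\neq0$. So some $\xi(x)$ is nonzero. The objects $a\otimes\xi(x)\otimes b$ are again of the form $\xi'(x')$. By Lemma \ref{lem:ideal} they generate every projective of finite length, and hence $\one$. Apply Lemma \ref{lem:Morita}.
\end{proof}

In particular, an admissible $\CA$ is a progenerator over $\CA^e$. Its bimodule endofunctors are the functors $z\otimes-\simeq-\otimes z$ for $z\in\FZ(\CA)$. This gives the following.

\begin{cor} \label{cor:center}
Let $\CA$ be admissible. For every $\CA$-bimodule $\CX$ and every left $\FZ(\CA)$-module $\CV$, the canonical functors
$$\Fun_{\CA|\CA}(\CA,\CX)\boxtimes_{\FZ(\CA)}\CA\to\CX,\qquad \CV\to\Fun_{\CA|\CA}(\CA,\CA\boxtimes_{\FZ(\CA)}\CV)$$
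are equivalences.
\end{cor}

\subsection{Categories of endofunctors}

The next two results are analogues of the theorems of Wedderburn and of Skolem--Noether.

\begin{prop} \label{prop:Wedderburn}
Let $\CU$ be a nonzero locally finite monoidal category. Suppose that
$$\mu:\CU^e\to\End(\CU),\qquad a\boxtimes b\mapsto a\otimes-\otimes b,$$
is an equivalence. Then $\one$ has a simple quotient $r$, the category $\CM=\RMod_r(\CU)$ is dualizable, and the action induces a monoidal equivalence $\CU\simeq\End(\CM)$.
\end{prop}

\begin{proof}
Write $\CU=\Comod(\Gamma)$. Then $\CU^e=\Comod(\Gamma\otimes\Gamma)$. Since $k$ is algebraically closed, its simple objects are the products $s\boxtimes s'$ of simple objects. In particular $\End(\CU)$ is abelian. Its colimits, and hence its epimorphisms, are determined objectwise.

For a simple object $s$, let $I_s\subset\Gamma^*$ be its annihilator and put $G_s(x)=x/I_sx$. This is an object of $\End(\CU)$ whose values are direct sums of copies of $s$. We claim that $G_s$ is simple. Let $G'$ be a quotient of $G_s$. The inclusion $I_sx\to x$ is killed by $G_s$, and so by $G'$. Hence $G'(x)\simeq G'(G_s(x))$. Since $G'(s)$ is $0$ or $s$, we get $G'=0$ or $G'=G_s$.

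Applying $\mu^{-1}$ to the epimorphism $\Id\to G_s$ gives an epimorphism $\one\boxtimes\one\to r\boxtimes r'$ with $r,r'$ simple. Pairing the second factors with a suitable vector and a suitable linear form gives a nonzero comodule map $u:\one\to r$.

Let $\iota:J\to\one$ be the kernel of $u$. The composite of $\iota\otimes r$ with the epimorphism $J\otimes u$ is $u\circ\iota=0$. So $\iota\otimes r=0$, and its cokernel $u\otimes r$ is invertible. The same holds for $r\otimes u$. Thus $r$ is an idempotent algebra. Its bimodules form the full subcategory of objects $x$ for which $x\to H(x):=r\otimes x\otimes r$ is invertible.

The functor $H=\mu(r\boxtimes r)$ is simple. The morphism $H\to H\circ G_r\simeq G_r$ is nonzero at $r$, so it is an isomorphism. Therefore the $r$-bimodules are the direct sums of copies of $r$. By \eqref{eq:EW}, $\CM=\RMod_r(\CU)$ is dualizable over $\CU$ and $\End_\CU(\CM)\simeq\bk$.

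Finally, the endofunctor $\Hom(r,G_r(-))\otimes\one$ preserves colimits, so it is generated by the functors $a\otimes-\otimes b$. Evaluating at $r$ shows that the objects $a\otimes r\otimes b$ generate $\one$. By Lemma \ref{lem:Morita}, $\CM$ is an invertible $\CU$-$\bk$-bimodule, which proves the proposition.
\end{proof}

\begin{prop} \label{prop:SN}
Let $\CM,\CM'$ be nonzero dualizable categories. Every monoidal equivalence $\End(\CM)\simeq\End(\CM')$ is monoidally isomorphic to conjugation by an equivalence $\CM\simeq\CM'$.
\end{prop}

\begin{proof}
Identify both monoidal categories with one category $\CU$. By Proposition \ref{prop:progenerator} for $\CA=\bk$, both $\CM$ and $\CM'$ are invertible $\CU$-$\bk$-bimodules. Hence $\CM'\simeq\CM\boxtimes\CL$ as $\CU$-modules, where $\CL=\CM^{-1}\boxtimes_\CU\CM'$ is invertible. By Theorem \ref{thm:St}, $\CL\simeq\bk$.
\end{proof}

\section{Symmetry enriched categories} \label{sec:SEC}

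From now on $\CE$ is a symmetric monoidal category. We first restate the definitions of \cite[Sections 3.3, 3.4]{Su} without their finiteness conditions.

\subsection{Monoidal categories over $\CE$ and monoidal bimodules}

\begin{defn}
A \emph{monoidal category over $\CE$} is a monoidal category $\CC$ with a braided monoidal functor $\phi_\CC:\CE\to\FZ(\CC)$. A \emph{braided category containing $\CE$} is a braided monoidal category $\CB$ with a braided monoidal functor $\phi_\CB:\CE\to\CB$.
\end{defn}

\begin{defn}
Let $\CB,\CB'$ be braided. A \emph{monoidal $\CB$-$\CB'$-bimodule} is a monoidal category $\CW$ with a braided monoidal functor $\psi:\overline{\CB}\boxtimes\CB'\to\FZ(\CW)$, where the bar reverses the braiding. We write $\psi^-$ and $\psi^+$ for the restrictions of $\psi$ to the two factors. An \emph{equivalence} of monoidal bimodules is a monoidal equivalence $\Phi$ with a monoidal isomorphism $\theta:\FZ(\Phi)\circ\psi\simeq\psi'$.

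Suppose that $\CB,\CB'$ contain $\CE$. A monoidal bimodule \emph{containing $\CE$} has in addition an isomorphism $\eta:\psi^-\circ\phi_\CB\simeq\psi^+\circ\phi_{\CB'}$ of monoidal functors $\CE\to\CW$. Equivalences must then satisfy $\theta\circ\Phi(\eta)=\eta'\circ\theta$.
\end{defn}

Monoidal bimodules are composed by the relative tensor product $\CW\boxtimes_{\CB'}\CW'$, whose monoidal structure is defined factorwise \cite{KZ,BJS}. The isomorphisms $\eta$ are composed through the balancing.

\begin{exam} \label{exam:wall}
For a $\CC$-$\CD$-bimodule $\CM$, the category $\FZ^{(1)}(\CM)=\Fun_{\CC|\CD}(\CM,\CM)$ is a monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodule. Here $\psi(c\boxtimes d)=c\odot-\odot d$, and its half-braiding with a bimodule functor $F$ is the bimodule structure of $F$.
\end{exam}

\begin{defn} \label{def:bimodule}
Let $\CC,\CD$ be monoidal categories over $\CE$. A \emph{$\CC$-$\CD$-bimodule over $\CE$} is a left $\CC\boxtimes_\CE\CD^\rev$-module. Equivalently, it is a bimodule $\CM$ with isomorphisms of bimodule functors $\eta_e:\phi_\CC(e)\odot-\simeq-\odot\phi_\CD(e)$ that are natural and monoidal in $e\in\CE$.
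\end{defn}

So a structure over $\CE$ on $\CM$ is the same datum as a structure of a monoidal bimodule containing $\CE$ on $\FZ^{(1)}(\CM)$.

\begin{defn}
A monoidal bimodule $\CW$ is
\begin{enumerate}
\item \emph{closed} if $\psi$ is an equivalence;
\item \emph{Azumaya} if it is closed and $\CW$ is a progenerator over $\CW^e$;
\item \emph{of tensor type} if $\CW$ is Morita equivalent to an admissible category.
\end{enumerate}
\end{defn}

\begin{lem} \label{lem:invariance}
If $\CN$ is a progenerator over a monoidal category $\CT$, then $\End_\CT(\CN)$ is a closed monoidal $\FZ(\CT)$-$\bk$-bimodule. The property that $\CT$ is a progenerator over $\CT^e$ is Morita invariant.
\end{lem}

\begin{proof}
Put $\CW=\End_\CT(\CN)$. Since $\CN$ is invertible, the two functors
$$\FZ(\CT)\to\Fun_{\CT|\CW^\rev}(\CN,\CN)\leftarrow\FZ(\CW)$$
are equivalences (compare \cite{Sc} and \cite[Proposition 3.4.5]{Su}). The functor $\psi$ is the resulting equivalence of centers.

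For the second claim, let $\CN$ be an invertible $\CT$-$\CT'$-bimodule. Then $\CN\boxtimes\CN^{-1}$ is an invertible $\CT^e$-$\CT'^e$-bimodule. It carries the module $\CT'$ to $\CN\boxtimes_{\CT'}\CN^{-1}\simeq\CT$.
\end{proof}

\subsection{The relative tensor product over $\CE$}

We define $\boxdot_\CE$ by means of local modules, as in \cite{LKW} and \cite[Section 3.7]{Su}.

Let $\CW$ be a monoidal $\CB$-$\CB'$-bimodule, and let $K\in\CB$ and $K'\in\CB'$ be commutative algebras. Suppose that $\psi^-(K)$ and $\psi^+(K')$ are identified with one algebra $R$ in $\CW$. Then $R$ has two half-braidings $\gamma^\pm_x:R\otimes x\to x\otimes R$. An $R$-bimodule $x$, with left action $\lambda$ and right action $\rho$, is \emph{local} if
$$\lambda=\rho\circ\gamma^-_x=\rho\circ\gamma^+_x.$$
Local bimodules form a monoidal category $\CW^0_R$ under $\otimes_R$. For $\CW=\CB=\CB'$, this is the braided category $\CB^0_K$ of local modules \cite{Pa}. The functors $\psi^\pm$ send local modules to local bimodules. Their half-braidings descend to $\otimes_R$ by the same computation as for the braiding of $\CB^0_K$. So $\CW^0_R$ is a monoidal $\CB^0_K$-$\CB'^0_{K'}$-bimodule.

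Now let $\CW=\FZ^{(1)}(\CM)$ for a $\CC$-$\CD$-bimodule $\CM$. Write $\CC_K$ and $\CD_{K'}$ for the monoidal categories of modules over $K$ and $K'$. Then
$$\CM_R:=\LMod_R(\CM)\simeq\CC_K\boxtimes_\CC\CM\simeq\CM\boxtimes_\CD\CD_{K'}$$
is a $\CC_K$-$\CD_{K'}$-bimodule. The first equivalence below is due to Schauenburg \cite{Sc}.

\begin{prop} \label{prop:local}
There is a braided equivalence $\FZ(\CC)^0_K\simeq\FZ(\CC_K)$, and a compatible equivalence of monoidal bimodules $\CW^0_R\simeq\FZ^{(1)}(\CM_R)$.
\end{prop}

\begin{proof}
By \eqref{eq:EW}, the formula $x\mapsto x\otimes_R-$ is a monoidal equivalence
$$\BMod_{R|R}(\CW)\simeq\Fun_{\CC|\CD}(\CM_R,\CM_R).$$
Every $K$-module is a coequalizer of free ones. Hence the $\CC_K$-module functors form a full subcategory of the $\CC$-module functors. A functor $F$ belongs to it exactly when $K\odot F(m)\simeq F(K\odot m)$ is compatible with the two maps to $F(m)$ given by the actions of $K$.

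It suffices to test this on free modules $m=R(m')$. For $F=x\otimes_R-$ we have $F(m)=x(m')$. The isomorphism is then $\gamma^-_x$, and the two maps are $\lambda$ and $\rho$. So the condition is $\lambda=\rho\circ\gamma^-_x$. Likewise, $F$ is a $\CD_{K'}$-module functor exactly when $\lambda=\rho\circ\gamma^+_x$. This gives a monoidal equivalence $\CW^0_R\simeq\FZ^{(1)}(\CM_R)$.

A local $K$-module $z$ acts on $\CM_R$ by $\psi^-(z)\otimes_R-$. Its half-braiding with $F$ is the $\CC_K$-module structure of $F$. By construction, this is induced by the $\CC$-module structure, which is the half-braiding of $\psi^-(z)$ in $\CW$. The same holds on the right. So the equivalence respects the monoidal bimodule structures. The case $\CM=\CC=\CD$ gives the first assertion.
\end{proof}

For the rest of this subsection, $\CE$ is admissible. Then $L_\CE\in\CE\boxtimes\CE$ is a commutative algebra, and $(\CE\boxtimes\CE)_{L_\CE}\simeq\CE$ as symmetric monoidal categories. By \eqref{eq:EW}, any two $\CE$-modules satisfy
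\begin{equation} \label{eq:stack}
\CX_1\boxtimes_\CE\CX_2\simeq\LMod_{L_\CE}(\CX_1\boxtimes\CX_2).
\end{equation}

\begin{defn}
For braided categories $\CB_1,\CB_2$ containing $\CE$, and for monoidal bimodules $\CW_1,\CW_2$ containing $\CE$, put
$$\CB_1\boxdot_\CE\CB_2=(\CB_1\boxtimes\CB_2)^0_K,\qquad \CW_1\boxdot_\CE\CW_2=(\CW_1\boxtimes\CW_2)^0_R.$$
Here $K=(\phi_1\boxtimes\phi_2)(L_\CE)$. The algebra $R$ is either of the two images of $L_\CE$, which are identified by $\eta_1\boxtimes\eta_2$. The structures $\phi$ and $\eta$ on the products are obtained by applying $\phi_1\boxtimes\phi_2$ and $\eta_1\boxtimes\eta_2$ to $L_\CE$-modules.
\end{defn}

\begin{rem}
Under \eqref{eq:stack}, locality says that the $\CE$-module braidings $(\gamma^-)^{-1}\circ\gamma^+$ of the two factors agree. This is the computation of \cite[Proposition 3.7.1]{Su}, so our product extends Sun's. For braided categories containing a symmetric fusion category, see also \cite{Wa}.
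\end{rem}

\begin{thm} \label{thm:stacking}
For $i=1,2$, let $\CC_i,\CD_i$ be admissible categories over $\CE$, and let $\CM_i$ be a dualizable $\CC_i$-$\CD_i$-bimodule over $\CE$. There are compatible equivalences
\begin{align*}
\FZ(\CC_1)\boxdot_\CE\FZ(\CC_2)&\simeq\FZ(\CC_1\boxtimes_\CE\CC_2),\\
\FZ^{(1)}(\CM_1)\boxdot_\CE\FZ^{(1)}(\CM_2)&\simeq\FZ^{(1)}(\CM_1\boxtimes_\CE\CM_2)
\end{align*}
of braided categories and of monoidal bimodules containing $\CE$. They respect the associativity and symmetry constraints.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dualizable} and \eqref{eq:Kunneth}, we have $\FZ^{(1)}(\CM_1)\boxtimes\FZ^{(1)}(\CM_2)\simeq\FZ^{(1)}(\CM_1\boxtimes\CM_2)$, and likewise for the centers. Apply Proposition \ref{prop:local} to the images of $L_\CE$, and use \eqref{eq:stack}. On both sides, $\phi$ and $\eta$ are induced by $\phi_1\boxtimes\phi_2$ and $\eta_1\boxtimes\eta_2$.

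For $n$ factors, every iterated product consists of modules, or local bimodules, over the canonical algebra in $\CE^{\boxtimes n}$ whose category of modules is $\CE$. Every iterated equivalence is $x\mapsto x\otimes_R-$ for the image $R$ of this algebra. This description is independent of the bracketing and is equivariant under permutations.
\end{proof}

The theorem does not require $\CC_1\boxtimes_\CE\CC_2$ to be admissible. Here are two situations in which it is.

\begin{prop} \label{prop:families}
Each of the following classes contains $\CE$ and is closed under $\boxtimes_\CE$.
\begin{enumerate}
\item The admissible $\CC$ over $\CE$ with $\phi_\CC$ fully faithful, when $\CE$ is a symmetric fusion category with semisimple Drinfeld center.
\item The admissible $\CC$ over $\CE$ with admissible de-equivariantization $\CC\boxtimes_\CE\bk$, when $\CE=\Rep G$ for an affine group scheme $G$ and $\CE$ has enough projectives.
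\end{enumerate}
\end{prop}

\begin{proof}
Both classes clearly contain $\CE$. Let $\CC,\CD$ be in the class, and put $\CX=\CC\boxtimes_\CE\CD=(\CC\boxtimes\CD)_K$. The free modules on projectives of finite length are compact projective generators of $\CX$, and they have duals. The unit of $\CX$ is compact.

(1) The $L_\CE$-bimodules form the semisimple category $\FZ(\CE)$, so $L_\CE$ is separable. Thus $K$ is a separable algebra of finite length. Hence $\CX$ is locally finite, and each object of finite length is a retract of a free module of finite length. So $\CX$ is a multi-tensor category with enough projectives.

A morphism in $\FZ(\CC\boxtimes\CD)$ is one that commutes with the half-braidings against each factor. So $\phi_\CC\boxtimes\phi_\CD$ is fully faithful. Passing to $L_\CE$-modules, $\CE\to\FZ(\CX)$ is fully faithful. In particular the unit of $\FZ(\CX)$ has only scalar endomorphisms, so $\CX$ is indecomposable.

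(2) The category $\CX_0=\LMod_{\CO(G)}(\CX)\simeq(\CC\boxtimes_\CE\bk)\boxtimes(\CD\boxtimes_\CE\bk)$ is admissible. By Lemma \ref{lem:descent}, $\CX$ is locally finite. Since $\one\subset\CO(G)$, we may take $b=\one$ in the proof of that lemma. So the monoidal functor $\CX\to\CX_0$ is exact and faithful, and the tensor product of $\CX$ is exact.

It follows that the cokernel of a morphism between objects with duals has duals, namely the kernels of the dual morphisms. Every object of finite length is such a cokernel. Finally, a decomposition of $\CX$ would induce one of $\CX_0$.
\end{proof}

\section{Symmetry enriched center functor} \label{sec:center}

In this section $\CE$ is again an arbitrary symmetric monoidal category.

\subsection{Functoriality of the symmetry enriched center}

For any bimodules ${}_\CB\CM_\CC$ and ${}_\CC\CN_\CD$, there is a comparison functor
\begin{equation} \label{eq:compose}
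\FZ^{(1)}(\CM)\boxtimes_{\FZ(\CC)}\FZ^{(1)}(\CN)\to\FZ^{(1)}(\CM\boxtimes_\CC\CN),\qquad f\boxtimes g\mapsto f\boxtimes_\CC g.
\end{equation}
Its balancing is induced by that of $\CM\boxtimes_\CC\CN$. By construction it is monoidal and compatible with $\psi$. It is also compatible with $\eta$ when the bimodules are over $\CE$. The next theorem extends \cite[Theorem 3.1.7]{KZ}.

\begin{thm} \label{thm:compose}
Let $\CB,\CC,\CD$ be admissible, and let $\CM,\CN$ be nonzero and dualizable. Then $\CM\boxtimes_\CC\CN$ is nonzero and dualizable, and \eqref{eq:compose} is an equivalence.
\end{thm}

\begin{proof}
Dualizability follows from Lemma \ref{lem:dualizable} and the equivalence $\Fun(\CM\boxtimes_\CC\CN,-)\simeq\Fun_\CC(\CN,\Fun(\CM,-))$. The product is nonzero because $\CN$ is a progenerator over $\CC$.

Make $\CX=\End_\CB(\CM)$ a $\CC$-bimodule by $c\odot f\odot c'=f(-\odot c)\odot c'$. Then $\Fun_{\CC|\CC}(\CC,\CX)=\FZ^{(1)}(\CM)$. So $\CX\simeq\FZ^{(1)}(\CM)\boxtimes_{\FZ(\CC)}\CC$ by Corollary \ref{cor:center}. We obtain
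\begin{align*}
\FZ^{(1)}(\CM)\boxtimes_{\FZ(\CC)}\FZ^{(1)}(\CN)
&\simeq\Fun_{\CC|\CD}\big(\CN,\FZ^{(1)}(\CM)\boxtimes_{\FZ(\CC)}\CN\big)\\
&\simeq\Fun_{\CC|\CD}(\CN,\CX\boxtimes_\CC\CN)\\
&\simeq\Fun_{\CC|\CD}\big(\CN,\Fun_\CB(\CM,\CM\boxtimes_\CC\CN)\big)\\
&\simeq\FZ^{(1)}(\CM\boxtimes_\CC\CN).
\end{align*}
The first step uses that $\CN$ is dualizable over $\CC\boxtimes\CD^\rev$. The third uses that $\CM$ is dualizable over $\CB$, and the last is the hom-tensor adjunction. The composite sends $f\boxtimes g$ to $m\boxtimes n\mapsto f(m)\boxtimes g(n)$, so it is \eqref{eq:compose}.
\end{proof}

We can therefore form two categories:
\begin{enumerate}
\item $\adm_{/\CE}$ has admissible categories over $\CE$ as objects. Its morphisms are equivalence classes of nonzero dualizable bimodules over $\CE$.
\item $\br_\CE$ has braided categories containing $\CE$ as objects. Its morphisms are equivalence classes of monoidal bimodules containing $\CE$.
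\end{enumerate}
Since $\FZ^{(1)}(\CC)\simeq\FZ(\CC)$, Theorem \ref{thm:compose} has the following consequence.

\begin{cor} \label{cor:functor}
The assignment \eqref{eq:center} defines a functor $\FZ:\adm_{/\CE}\to\br_\CE$.
\end{cor}

\subsection{Centralizers}

In this subsection $\CA$ is admissible and $\CZ=\FZ(\CA)$.

The \emph{centralizer} of a monoidal functor $i:\CA\to\CU$ is $\FZ_\CA(\CU)=\Fun_{\CA|\CA}(\CA,\CU)$. It consists of objects $u\in\CU$ with isomorphisms $i(a)\otimes u\simeq u\otimes i(a)$ that are natural and multiplicative in $a$. It is a monoidal $\CZ$-$\bk$-bimodule with $\psi(z)=i(z)$, whose half-braiding with $u$ is the structure isomorphism of $u$. For a left $\CA$-module $\CM$, we have $\FZ_\CA(\End(\CM))=\End_\CA(\CM)$.

Conversely, a monoidal $\CZ$-$\bk$-bimodule $\CW$ gives a monoidal category with two monoidal functors into it:
$$\CU(\CW)=\CA\boxtimes_\CZ\CW,\qquad i(a)=a\boxtimes\one,\qquad j(w)=\one\boxtimes w.$$
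By the construction of the tensor product, $i(a)$ commutes with $j(w)$. The balancing is a monoidal isomorphism $i(z)\simeq j\psi(z)$, and it identifies this commutation with the half-braidings of $z$ and of $\psi(z)$. So $j$ lifts to a functor of monoidal bimodules $\CW\to\FZ_\CA(\CU(\CW))$. The finite prototype of the next result is \cite[Theorem 3.2.3]{KZ}.

\begin{prop} \label{prop:centralizer}
\begin{enumerate}
\item The functor $j:\CW\to\FZ_\CA(\CU(\CW))$ is an equivalence.
\item For a nonzero dualizable left $\CA$-module $\CM$, the formula $a\boxtimes f\mapsto a\odot f(-)$ is a monoidal equivalence $\CU(\End_\CA(\CM))\simeq\End(\CM)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the second equivalence of Corollary \ref{cor:center}. Part (2) is Theorem \ref{thm:compose} for the bimodules ${}_\bk\CA_\CA$ and ${}_\CA\CM_\bk$.
\end{proof}

\begin{prop} \label{prop:Azumaya}
Let $\CW$ be an Azumaya monoidal $\CZ$-$\bk$-bimodule, and put $\CU=\CU(\CW)$.
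\begin{enumerate}
\item The category $\CU$ is nonzero and dualizable, and $\mu:\CU^e\to\End(\CU)$ is an equivalence.
\item If $\CW$ is locally finite, then $\CW\simeq\End_\CA(\CM)$ as monoidal bimodules, for some nonzero dualizable left $\CA$-module $\CM$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop:progenerator}, $\CA$ is an invertible $\CA^e$-$\CZ$-bimodule. By hypothesis, $\CW$ is an invertible $\CZ$-$(\CW^e)^\rev$-bimodule. Hence $\CU$ is an invertible $\CA^e$-$(\CW^e)^\rev$-bimodule, where the actions are two-sided multiplication through $i$ and $j$. So $\CU$ is nonzero and dualizable over $\CA^e$, and $\CW^e\simeq\End_{\CA^e}(\CU)$. By Lemma \ref{lem:dualizable}, $\CU$ is dualizable.

Apply Proposition \ref{prop:centralizer}(2) to the admissible category $\CA^e$ and its module $\CU$. This gives an equivalence
\begin{align*}
\CA^e\boxtimes_{\FZ(\CA^e)}\CW^e&\simeq\End(\CU),\\
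(a\boxtimes a')\boxtimes(w\boxtimes w')&\mapsto i(a)\otimes j(w)\otimes-\otimes j(w')\otimes i(a').
\end{align*}
By \eqref{eq:Kunneth}, $\FZ(\CA^e)\simeq\CZ\boxtimes\CZ^\rev$ as monoidal categories. An object $z\boxtimes z'$ acts on $\CU$ by
$$i(z)\otimes-\otimes i(z')\simeq j\psi(z)\otimes-\otimes j\psi(z').$$
This is an isomorphism of $\CA^e$-module functors, and it is monoidal in $z\boxtimes z'$. Thus $\FZ(\CA^e)$ acts on $\CW^e$ through $\psi\boxtimes\psi$. The source of the equivalence is therefore
$$(\CA\boxtimes_\CZ\CW)\boxtimes(\CA^\rev\boxtimes_{\CZ^\rev}\CW^\rev)=\CU^e,$$
and the equivalence is $\mu$.

(2) By \eqref{eq:EW}, Lemma \ref{lem:dualizable} and Proposition \ref{prop:centralizer}(1), we have $\LMod_{L_\CA}(\CU)\simeq\FZ_\CA(\CU)\simeq\CW$. So $\CU$ is locally finite, by Lemma \ref{lem:descent} applied to $\CA^e$. Proposition \ref{prop:Wedderburn} gives $\CU\simeq\End(\CM)$ with $\CM$ nonzero and dualizable. The functor $i$ makes $\CM$ a left $\CA$-module, and $\CW\simeq\FZ_\CA(\End(\CM))=\End_\CA(\CM)$.
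\end{proof}

\subsection{Fully-faithfulness of the symmetry enriched center}

\begin{thm} \label{thm:image}
Let $\CC,\CD$ be admissible categories over $\CE$.
\begin{enumerate}
\item Let $\CM,\CM'$ be nonzero dualizable $\CC$-$\CD$-bimodules over $\CE$. Every equivalence $\FZ^{(1)}(\CM)\simeq\FZ^{(1)}(\CM')$ of monoidal bimodules containing $\CE$ is induced by an equivalence $\CM\simeq\CM'$ of bimodules over $\CE$.
\item For a monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodule $\CW$ containing $\CE$, the following are equivalent:
\begin{enumerate}
\item $\CW\simeq\FZ^{(1)}(\CM)$ for a nonzero dualizable bimodule $\CM$ over $\CE$;
\item $\CW$ is closed and of tensor type;
\item $\CW$ is Azumaya and is Morita equivalent to a locally finite monoidal category.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Put $\CA=\CC\boxtimes\CD^\rev$ and $\CZ=\FZ(\CA)$. By \eqref{eq:Kunneth}, $\CZ\simeq\FZ(\CC)\boxtimes\overline{\FZ(\CD)}$. So we may regard $\CC$-$\CD$-bimodules as left $\CA$-modules, and monoidal $\FZ(\CC)$-$\FZ(\CD)$-bimodules as monoidal $\CZ$-$\bk$-bimodules.

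(1) Let $(\Phi,\theta)$ be the given equivalence. By Proposition \ref{prop:centralizer}(2), it extends to a monoidal equivalence
$$\tilde\Phi=\Id_\CA\boxtimes_\CZ\Phi:\End(\CM)\to\End(\CM')$$
with a monoidal isomorphism $\tilde\Phi\circ i\simeq i'$. On objects of $\CZ$, this isomorphism is $\theta$. Regard $\eta_e$ as a morphism $i(\phi_\CC(e)\boxtimes\one)\to i(\one\boxtimes\phi_\CD(e))$ in $\End(\CM)$. The equation $\theta\circ\Phi(\eta)=\eta'\circ\theta$ says that $\tilde\Phi$ carries $\eta_e$ to $\eta'_e$.

By Proposition \ref{prop:SN}, there is an equivalence $F:\CM\to\CM'$ of $\End(\CM)$-modules, where the action on $\CM'$ is through $\tilde\Phi$. Restricting along $i$ makes $F$ an equivalence of $\CC$-$\CD$-bimodules. Naturality of its module structure at the morphisms $\eta_e$ says that $F$ is an equivalence over $\CE$. Conjugation by $F$ is $\tilde\Phi$, so it induces $\Phi$ on the centralizers.

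(2) Proposition \ref{prop:progenerator} and Lemma \ref{lem:invariance} show that (a) implies (b). An admissible category $\CT$ is locally finite and is a progenerator over $\CT^e$. So (b) implies (c) by Lemma \ref{lem:invariance}.

Assume (c). Write $\CW=\End_\CT(\CN)$, where $\CT$ is locally finite and $\CN$ is a progenerator over $\CT$. By Lemma \ref{lem:invariance}, $\CT$ is a progenerator over $\CT^e$, and $\overline{\FZ(\CT)}\to\FZ(\CW)$ is an equivalence. Since $\CW$ is closed, there is a braided equivalence $\alpha:\CZ\to\FZ(\CT)$ with $\psi(z)\simeq\alpha(z)\odot-$ in $\FZ(\CW)$.

Through $\alpha$, the category $\End_\CT(\CT)\simeq\CT^\rev$ is a locally finite Azumaya monoidal $\CZ$-$\bk$-bimodule. By Proposition \ref{prop:Azumaya}(2), it is equivalent to $\End_\CA(\CM_0)$ for a nonzero dualizable $\CM_0$. By Proposition \ref{prop:progenerator}, $\CM_0$ is an invertible $\CA$-$\CT$-bimodule. Compatibility of the equivalence with $\psi$ gives isomorphisms
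$$z\odot-\simeq-\odot\alpha(z)$$
of bimodule endofunctors of $\CM_0$, natural and monoidal in $z\in\CZ$.

Put $\CM=\CM_0\boxtimes_\CT\CN$. This is a progenerator over $\CA$, so it is nonzero and dualizable. Since $\CM_0$ is invertible, $g\mapsto\Id\boxtimes_\CT g$ is a monoidal equivalence $\CW\simeq\End_\CA(\CM)$. The displayed isomorphisms identify $\Id\boxtimes_\CT(\alpha(z)\odot-)$ with $z\odot-$. They do so naturally with respect to all $\CT$-module functors $g$, so the half-braidings are respected. Thus $\CW\simeq\FZ^{(1)}(\CM)$ as monoidal bimodules.

Finally, transport $\eta$ along this equivalence. By Definition \ref{def:bimodule}, this makes $\CM$ a bimodule over $\CE$, and (a) follows.
\end{proof}

Let $\br^\cl_\CE$ consist of the objects of $\br_\CE$ that are braided equivalent to centers of admissible categories, and of the closed monoidal bimodules of tensor type between them. By Theorems \ref{thm:compose} and \ref{thm:image}, it is a subcategory of $\br_\CE$.

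\begin{thm} \label{thm:fully-faithful}
The symmetry enriched center functor $\FZ:\adm_{/\CE}\to\br^\cl_\CE$ is fully faithful, and hence an equivalence.

Suppose that $\CE$ is admissible, and let $\CS\subset\adm_{/\CE}$ be a full subcategory that contains $\CE$ and is closed under $\boxtimes_\CE$. Then the essential image of $\CS$ is symmetric monoidal under $\boxdot_\CE$, with unit $\FZ(\CE)$. The restriction of $\FZ$ to $\CS$ is a symmetric monoidal equivalence onto it.
\end{thm}

\begin{proof}
The first assertion follows from Corollary \ref{cor:functor} and Theorem \ref{thm:image}.

By Theorem \ref{thm:compose}, the product over $\CE$ of two nonzero dualizable modules is nonzero and dualizable. So $\CS$ is a symmetric monoidal subcategory of the Morita category of algebras and bimodules in $\CE$-modules. Transport this structure along $\FZ$. By Theorem \ref{thm:stacking}, the resulting product is $\boxdot_\CE$ on objects and on morphisms, with its associativity and symmetry constraints.
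\end{proof}

A braided equivalence $\alpha$ \emph{respects $\CE$} if it is equipped with a monoidal isomorphism $\alpha\circ\phi\simeq\phi'$. The next result extends \cite[Corollaries 4.2.7, 4.2.8]{Su} for indecomposable categories. Its fusion case without symmetry is due to Etingof, Nikshych and Ostrik \cite{ENO2,ENO3}.

\begin{cor}
Let $\CC,\CD$ be admissible categories over $\CE$. Equivalence classes of invertible $\CC$-$\CD$-bimodules over $\CE$ correspond bijectively to isomorphism classes of braided equivalences $\FZ(\CC)\simeq\FZ(\CD)$ respecting $\CE$. The bijection is compatible with composition.
\end{cor}

\begin{proof}
Given such an equivalence $\alpha$, let $\CW_\alpha$ be $\FZ^{(1)}(\CD)=\FZ(\CD)$ with $\psi^-$ twisted by $\alpha$. It is closed and of tensor type, and $\alpha\mapsto\CW_\alpha$ preserves composition. Compatibility with $\psi^+$ forces any equivalence $\CW_\alpha\simeq\CW_{\alpha'}$ to be the identity up to isomorphism. So such an equivalence exists exactly when $\alpha\simeq\alpha'$.

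By Theorem \ref{thm:fully-faithful}, the isomorphism $\CW_\alpha$ of $\br_\CE^\cl$ comes from a unique invertible bimodule. Conversely, an invertible $\CM$ is nonzero and dualizable, and $\FZ(\CC)\to\FZ^{(1)}(\CM)\leftarrow\FZ(\CD)$ are equivalences. So $\FZ^{(1)}(\CM)$ is of the form $\CW_\alpha$.
\end{proof}

\begin{rem} \label{rem:fusion}
We explain how to recover \cite[Theorem 4.2.6]{Su}. Suppose that $k$ has characteristic zero and that $\CC,\CD$ are indecomposable multi-fusion categories. A closed multi-fusion bimodule $\CW$ is indecomposable, because its center has a simple unit. So it is admissible, and it equals $\FZ^{(1)}(\CM)$ for a unique $\CM$.

The category $\CU=\CA\boxtimes_\CZ\CW\simeq\End(\CM)$ is finite semisimple by \cite[Theorem 2.18]{ENO1}. By Propositions \ref{prop:Wedderburn} and \ref{prop:SN}, $\CM\simeq\RMod_r(\CU)$ for a quotient $r$ of $\one$. So $\CM$ is finite semisimple. Sun's categories lie in the class of Proposition \ref{prop:families}(1), which gives monoidality.
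\end{rem}

\subsection{Necessity of the hypotheses}

\begin{prop} \label{prop:sharp}
Let $\CC$ be a tensor category. The functor \eqref{eq:compose} for the regular modules ${}_\bk\CC_\CC$ and ${}_\CC\CC_\bk$, namely
$$\CC\boxtimes_{\FZ(\CC)}\CC^\rev\to\End(\CC),\qquad a\boxtimes b\mapsto a\otimes-\otimes b,$$
is an equivalence if and only if $\CC$ has enough projectives.
\end{prop}

\begin{proof}
One direction is Theorem \ref{thm:compose}. Conversely, suppose that the functor is essentially surjective. Then $\End(\CC)$ is generated by the functors $a\otimes-\otimes b$ with $a,b$ of finite length.

Let $I$ be the injective hull of $\one$. On objects of finite length, $x\mapsto\Hom(x,I)^*\otimes\one$ is exact. So it extends to some $F\in\End(\CC)$, and $F(\one)=\one$. Since $F$ is generated by the functors above, there is a natural transformation $a\otimes-\otimes b\to F$ that is nonzero at $\one$.

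Dualizing, we obtain maps
$$\Hom(x,I)\to\Hom(a\otimes x\otimes b,\one)\simeq\Hom(x,a^R\otimes b^L),$$
natural in $x$ of finite length. They come from a morphism $I\to a^R\otimes b^L$ that is nonzero on the essential subobject $\one\subset I$. This morphism is a monomorphism, so $I$ has finite length. A dual $p$ of $I$ is then projective of finite length and maps onto $\one$. Every $x$ of finite length is a quotient of the projective object $p\otimes x$.
\end{proof}

\begin{exam}
Closedness alone does not describe the image, even for finite semisimple categories. Let $\CW\subset\End(\bk\oplus\bk)$ consist of the upper triangular matrices of vector spaces. A central object is diagonal, and its half-braiding with $e_{12}$ identifies its two entries. So $\FZ(\CW)\simeq\bk$, and $\CW$ is a closed monoidal $\bk$-$\bk$-bimodule. If $\CW\simeq\End(\CM)$, then $\CM\simeq\bk^{\oplus n}$ as in Remark \ref{rem:fusion}. This is impossible, since $\CW$ has three simple objects.
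\end{exam}

\begin{exam}
For infinite $\CE$, full faithfulness of $\phi_\CC$ does not ensure closure under stacking. Let $\CE=\Rep\mathbb{G}_m$, let $\CC$ be the category of $\mathbb{Z}$-graded vector spaces, and let $q\in k^\times$ have infinite order. Send the $n$-th character to $\one_\CC$, with half-braiding $q^{nm}$ against degree $m$. Then $\phi_\CC$ is fully faithful. However, the unit of $\CC\boxtimes_\CE\CC$ has endomorphism algebra $k[t^{\pm1}]$, so this category is not admissible.
\end{exam}

\begin{rem} \label{rem:open}
Let $\CW$ be any Azumaya monoidal bimodule. By Proposition \ref{prop:centralizer}, it lies in the image of $\FZ$ exactly when $\CU(\CW)\simeq\End(\CM)$ for a nonzero dualizable $\CM$. In view of Proposition \ref{prop:Azumaya}(1), the Morita condition in Theorem \ref{thm:image}(2)(c) can always be dropped if and only if Proposition \ref{prop:Wedderburn} has the following extension: every nonzero dualizable $\CU$ for which $\mu$ is an equivalence is of the form $\End(\CM)$. This is a question about invertible monoidal categories in the sense of \cite{BJSS}, and it does not depend on $\CC$, $\CD$ or $\CE$. We have not been able to decide it.
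\end{rem}

\section{Topological orders} \label{sec:TO}

This section gives an interpretation and is not used in the proofs.

Take $k=\mathbb{C}$, and let $G$ be the complexification of a compact Lie group of on-site symmetries. The charges form the admissible category $\CE=\Rep G$. Its center is the category of conjugation-equivariant $\CO(G)$-modules. So the fluxes of the gauged theory vary in continuous families, and the bulk cannot be modeled by a fusion category when $G$ is infinite.

A symmetry-preserving boundary is modeled by the equivariantization of a fusion category by $G$. Such categories lie in the class of Proposition \ref{prop:families}(2). For example, $\Rep\mathrm{SL}_2$ over $\Rep\mathrm{PGL}_2$ describes a boundary with rotation symmetry and one nontrivial type of excitation, which carries half-integer spin.

For these boundaries, Theorem \ref{thm:fully-faithful} gives the boundary-bulk relation in the same form as for finite groups. A symmetric point defect on the boundary determines a symmetric domain wall in the gauged bulk. Every closed wall of tensor type ends on a unique such defect. The correspondence respects both the fusion of defects and the stacking of layers.

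\begin{thebibliography}{BJSS}

\bibitem[BBJ]{BBJ} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018).

\bibitem[BJS]{BJS} A. Brochier, D. Jordan, N. Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. 157 (2021).

\bibitem[BJSS]{BJSS} A. Brochier, D. Jordan, P. Safronov, N. Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021), arXiv:2003.13812.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[DN]{DN} A. Davydov, D. Nikshych, \emph{The Picard crossed module of a braided tensor category}, Algebra Number Theory 7 (2013), arXiv:1202.0061.

\bibitem[DS]{DS} T. D. D\'ecoppet, M. Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.

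\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[ENO3]{ENO3} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).

\bibitem[KWZ]{KWZ} L. Kong, X.-G. Wen, H. Zheng, \emph{Boundary-bulk relation in topological orders}, Nuclear Phys. B 922 (2017).

\bibitem[KZ]{KZ} L. Kong, H. Zheng, \emph{The center functor is fully faithful}, Adv. Math. 339 (2018), arXiv:1507.00503.

\bibitem[LKW]{LKW} T. Lan, L. Kong, X.-G. Wen, \emph{Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries}, Comm. Math. Phys. 351 (2017).

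\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[OU]{OU} V. Ostrik, A. Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[Pa]{Pa} B. Pareigis, \emph{On braiding and dyslexia}, J. Algebra 171 (1995).

\bibitem[Sc]{Sc} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001).

\bibitem[St]{St} G. Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem[Su]{Su} L. Sun, \emph{The symmetry enriched center functor is fully faithful}, arXiv:2201.00192.

\bibitem[SY]{SY} K. Shimizu, H. Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\bibitem[Wa]{Wa} T. A. Wasserman, \emph{The reduced tensor product of braided tensor categories containing a symmetric fusion category}, arXiv:1910.13562.

\end{thebibliography}

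\end{document}
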